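\documentclass[12pt]{article}

\usepackage{array}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\dig}{\mathsf{Dig}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\begin{document}

\title{Explicit Ramsey Hypergraphs Matching the Erd\H{o}s--Hajnal--Rado Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

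\begin{abstract}
A random two-coloring of the triples of an $N$-element set has no monochromatic set of size $C\sqrt{\log N}$. This bound of Erd\H{o}s, Hajnal and Rado from 1965 is the analog for triples of Erd\H{o}s' bound for Ramsey graphs. As in the case of graphs, its standard derandomization takes super-polynomial time.

We construct such a coloring in deterministic polynomial time, for some universal constant $C$. The coloring in fact avoids a smaller configuration, for which $\sqrt{\log N}$ is the optimal order of magnitude. As a consequence, for every $r \ge 4$ we obtain strongly explicit $r$-uniform hypergraphs that match the Erd\H{o}s--Hajnal--Rado tower bound. This meets the analog of Erd\H{o}s' challenge in every uniformity $r \ge 3$. The challenge for graphs remains open.
\end{abstract}

\thispagestyle{empty}
\newpage
\tableofcontents
\thispagestyle{empty}
\newpage
\pagenumbering{arabic}

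\section{Introduction}

Ramsey's theorem states that every two-coloring of the $r$-element subsets of a large enough set contains a large monochromatic set. We are interested in constructing colorings whose monochromatic sets are as small as possible.

\begin{definition}[Ramsey hypergraphs]
A red/blue coloring of the $r$-element subsets of $[N]$ is \emph{$k$-Ramsey} if every set of $k$ vertices contains both a red and a blue $r$-element subset.
\end{definition}

For $r=2$, Erd\H{o}s~\cite{Erd47} showed that a random coloring is $2\log N$-Ramsey, and he asked for a construction that matches this up to a constant factor. The constructions of Frankl and Wilson~\cite{FW81} and of Barak, Rao, Shaltiel and Wigderson~\cite{BRSW12} were improved by Cohen~\cite{Coh15} and by Chattopadhyay and Zuckerman~\cite{CZ19} to $k = 2^{(\log\log N)^{O(1)}}$. A long line of work then led to Li's bound $k = (\log N)^{O(1)}$~\cite{Li23}. Erd\H{o}s' question is still open; see~\cite{IM26} for a recent account.

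There are two standard notions of a construction. A coloring is \emph{weakly explicit} if all of it can be written down in deterministic time $\poly(N)$. It is \emph{strongly explicit} if the color of any given edge can be computed in time $\polylog(N)$. Cohen~\cite[Section 9]{Coh15} asked whether the weaker notion allows for better Ramsey graphs. The known ways to derandomize Erd\H{o}s' argument take quasi-polynomial time (see, e.g.,~\cite{Nao92}), since they examine every potential monochromatic set.

The same difficulty arises for triples. Erd\H{o}s, Hajnal and Rado~\cite{EHR65} observed that a random coloring is $O(\sqrt{\log N})$-Ramsey. In terms of Ramsey numbers, $R_3(k) \ge 2^{\Omega(k^2)}$, and to our knowledge no better order of magnitude is known for the exponent. The case of triples has a special role, because the classical lower bounds for all $r \ge 4$ are derived from it by the stepping-up lemma. Derandomizing the bound directly takes time $N^{\Theta(\sqrt{\log N})}$. The standard explicit example colors a triple $x<y<z$ by comparing the highest bit in which $x,y$ differ with the highest bit in which $y,z$ differ. It is quadratically worse than a random coloring (see Table~\ref{tab:summary}).

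Our main result attains the probabilistic bound in polynomial time.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Coloring of triples & $k(N)$ & Time \\ \hline\hline
\cite{EHR65} (non-constructive) & $O(\sqrt{\log N})$ & --- \\ \hline
Conditional expectations~\cite{ES73} & $O(\sqrt{\log N})$ & $N^{O(\sqrt{\log N})}$ \\ \hline
Comparing highest bits (folklore) & $\log N + O(1)$ & $\polylog(N)$ per edge \\ \hline\hline
This work & $O(\sqrt{\log N})$ & $\poly(N)$ \\ \hline
\end{tabular}
\caption{Ramsey colorings of triples.}
\label{tab:summary}
\end{table}

\begin{theorem}[Ramsey colorings of triples]\label{thm:triples}
There is a deterministic algorithm that, given $N$, runs in time $\poly(N)$ and outputs an $O(\sqrt{\log N})$-Ramsey coloring of the triples of $[N]$.
\end{theorem}

Stepping up exponentiates the number of vertices, and so it turns a weakly explicit coloring into a strongly explicit one. We write $\log^{(i)}$ for the $i$-fold iterated logarithm.

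\begin{theorem}[Higher uniformities]\label{thm:higher}
For every fixed $r \ge 4$ there is a strongly explicit $O\big(\sqrt{\log^{(r-2)} N}\,\big)$-Ramsey coloring of the $r$-element subsets of $[N]$.
\end{theorem}

These are the bounds of~\cite{EHR65}. The new case of Theorem~\ref{thm:higher} is $r=4$. For $r \ge 5$ the underlying coloring of triples is so small that the direct derandomization already suffices.

We stress that we do not improve the bounds for graphs, which is the case Erd\H{o}s asked about. Our method needs a third vertex, as we explain in Section~\ref{sec:open}. The hidden constants, including the degree of the polynomial, are very large, and we have not tried to reduce them.

\subsection{An optimal form of the result}

We prove something stronger than Theorem~\ref{thm:triples}. For $A,B \subseteq [N]$, write $A<B$ if every element of $A$ is smaller than every element of $B$.

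\begin{definition}[Monochromatic fans]
A \emph{monochromatic $k$-fan} in a coloring of triples is a pair of sets $A<B$, each of size $k$, such that all triples with one vertex in $A$ and two vertices in $B$ have the same color.
\end{definition}

A coloring without monochromatic fans is a kind of disperser, which receives one sample from a first source and two samples from a second source. The following is our main theorem. For $n$-bit vertices, the sets in it have entropy $\frac12 \log n + O(1)$.

\begin{theorem}[Fan-free colorings]\label{thm:main}
There is a deterministic algorithm that, given $N$, runs in time $\poly(N)$ and outputs a two-coloring of the triples of $[N]$ with no monochromatic $k$-fan, where $k = O(\sqrt{\log N})$.
\end{theorem}

The lower and upper halves of a monochromatic set of size $2k$ form a monochromatic $k$-fan, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:triples}. Moreover, Theorem~\ref{thm:main} is optimal up to the constant factor, even among non-explicit colorings (Proposition~\ref{prop:optimal}).

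\subsection{Earlier ideas that we use}

Coloring a triple $x<y<z$ according to labels placed on the pairs $xy$ and $xz$ is a known device in hypergraph Ramsey theory. Conlon, Fox and Sudakov~\cite{CFS10} used it with random labels for off-diagonal lower bounds. Using one source as a key for shortening other sources is common in work on extractors (see, e.g.,~\cite{Rao09}).

Our code in Section~\ref{sec:code} relies on subspace designs. These were introduced by Guruswami and Xing~\cite{GX13}, from whom we take the idea of restricting the coefficients of an algebraic-geometric codeword to a design. Counting the zeros of a determinant follows Guruswami and Kopparty~\cite{GK16}. Designs over small fields are constructed in~\cite{GXY18,GGH26}; we need a different range of parameters and can afford more time. Subspace-evasive sets are due to Pudl\'ak and R\"odl~\cite{PR04}. Brakensiek et al.~\cite{BCC26} construct them from subspace designs, and sets with optimal intersection size, in sufficiently large ambient dimension, are given in~\cite{LR26}. We prove the statements of this kind that we need.

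\subsection{Organization of this paper}

Section~\ref{sec:overview} is an informal overview, and nothing later depends on it. Section~\ref{sec:prelim} contains notation and the results that we quote. In Section~\ref{sec:small} we find four small objects by search, and in Section~\ref{sec:code} we use two of them to build a code. The coloring is defined in Section~\ref{sec:construction} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:open} lists open problems.

\section{Overview of the Construction and Analysis}\label{sec:overview}

In this section we ignore constant factors. Vertices are strings of $m^2$ bits, we want to rule out $m$-fans, and we have time $2^{O(m^2)}$. A fan takes $m^3$ bits to describe, so we cannot go over all fans. We can, however, go over all sets of $m$ strings of $m$ bits each. Thus we can find optimal objects on $m$-bit strings, and the task is to combine them with only a constant loss.

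\subsection{Using one vertex as a key}

Encode each vertex $x$ as a codeword $(x_1,\ldots,x_D)$ with $D \approx m$ symbols of about $m$ bits each. Take a random-looking function $g$ that maps two symbols to $O(1)$ bits, and define the \emph{digest} of $y$ under the \emph{key} $x$ by
$$
\dig(x,y) = \big(g(x_1,y_1),\ldots,g(x_D,y_D)\big).
$$
Digests have $O(m)$ bits, so we can find an optimal Ramsey graph on them. A first attempt is to color $x<y<z$ by the color of the edge between $\dig(x,y)$ and $\dig(x,z)$. In a monochromatic fan $(A,B)$, every key $x \in A$ would then map $B$ to only a small constant times $m$ digests. We would like to choose $g$ so that this never happens.

\subsection{Why we use a tournament}

For a single coordinate to witness $\Omega(m)$ distinct digests, $g$ must output about $\log m$ bits. This makes the digests too long by a factor of $\log m$.

We avoid the loss by replacing the Ramsey graph with a tournament that has no large transitive subtournament. The triple $x<y<z$ is red if $\dig(x,y)$ beats $\dig(x,z)$. Suppose that, as $y$ increases through $B$, the digest leaves some value and later returns to it. Then the same arc of the tournament is queried in both directions, and both colors appear. Hence, in a monochromatic fan, the sequence of digests has few \emph{runs}, which is much stronger than having few values. A sequence over a constant alphabet can have many runs, so a single coordinate can now witness a contradiction.

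\subsection{Keeping small sets large}

To apply the property of $g$ we need a coordinate in which both $A$ and $B$ have $\Omega(m)$ distinct symbols. We also need the code to have constant rate. Large distance does not give this. Nor does linearity suffice, since a subspace of size $m$ can lose a constant fraction of its \emph{dimension} in every coordinate.

We proceed in two stages. We first construct a linear code in which every subspace of dimension at most $m$ keeps most of its dimension in a typical coordinate. We then pass to a nonlinear subcode in which every set of $m$ codewords has dimension $\Omega(m)$. The subcode is defined by requiring each symbol to lie in a subspace-evasive set. This is a condition on $O(m)$-bit strings, so it is within our budget. Proposition~\ref{prop:evasive} shows that evasiveness lifts from the symbols to the codewords.

\section{Preliminaries}\label{sec:prelim}

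\subsection{Notation}

Logarithms are in base $2$, and $[N] = \{1,\ldots,N\}$. Throughout the paper, $q = 2^{12}$ and $\F$ is the field with $q$ elements.

\paragraph{Affine rank.}
Let $B$ be a nonempty finite subset of a vector space over $\F$. We write $\dir(B)$ for the span of $\{x-y : x,y \in B\}$, and we let $\rk(B) = 1+\dim \dir(B)$. This is the largest number of affinely independent points in $B$.

\begin{fact}\label{fact:rank}
We have $\rk(B) \le |B| \le q^{\rk(B)-1}$. For every linear map $\pi$,
$$
\rk(\pi(B)) = \rk(B) - \dim(\dir(B) \cap \ker \pi).
$$
\end{fact}

\paragraph{Runs.}
A \emph{run} in a sequence is a maximal interval of equal entries. Passing to a subsequence, or applying the same function to all entries, does not increase the number of runs.

\paragraph{Tournaments.}
In a tournament, exactly one of $a \to a'$ and $a' \to a$ holds for any two distinct vertices $a,a'$, and $a \to a$ never holds. A sequence $a_1,\ldots,a_p$ of vertices is \emph{transitive} if $a_i \to a_l$ for all $i<l$.

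\subsection{Conditional expectations}

We use the method of Erd\H{o}s and Selfridge~\cite{ES73} in the following form.

\begin{lemma}\label{lem:condexp}
Let $f \colon \Omega \to \Sigma$ be a uniformly random function between finite sets. Let $E_1,\ldots,E_J$ be events, each determined by at most $v$ values of $f$ and given by its truth table. If $\sum_i \Pr[E_i]<1$, then a function for which none of the events occurs can be found deterministically in time $\poly(|\Omega|,J,|\Sigma|^v)$.
\end{lemma}

\begin{proof}
Fix the values of $f$ one at a time, always choosing a value that does not increase the sum of the conditional probabilities of the events. These probabilities can be read off the truth tables. At the end, the sum is an integer smaller than $1$.
\end{proof}

\subsection{Function fields with many rational places}

For a rational place $P$ of a function field, $L(aP)$ denotes the space of functions that have a pole of order at most $a$ at $P$ and no other pole. A nonzero element of $L(aP)$ has at most $a$ zeros, counted with multiplicity.

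\begin{theorem}[\cite{GS96,SAK01}]\label{thm:tower}
Let $b = 64^e$ with $e \ge 1$, and let $D = 63b$. There exist a function field $F$ with constant field $\F$, distinct rational places $P_\infty,P_1,\ldots,P_D$ of $F$, and nonzero functions $f_1,\ldots,f_b \in L(2bP_\infty)$ whose pole orders at $P_\infty$ are strictly increasing. The values $f_i(P_j)$ can be computed in time $\poly(b)$.
\end{theorem}

Here $F$ is the $e$'th field of the Garcia--Stichtenoth tower over the field with $64^2$ elements. It has genus at most $64^e$, and at least $63 \cdot 64^e$ rational places besides $P_\infty$~\cite{GS96}. By Riemann--Roch, $\dim L(2bP_\infty) > b$, which gives the functions $f_i$. Their values are computed by the algorithm of~\cite{SAK01}.

\subsection{The stepping-up lemma}

Order $\{0,1\}^M$ as binary numbers, and let $\delta(x,y) \in [M]$ be the most significant position in which $x$ and $y$ differ. Given a coloring $\chi$ of the $r$-element subsets of $[M]$, define a coloring $\chi^+$ of the $(r+1)$-element subsets of $\{0,1\}^M$ as follows. For $x_0<\cdots<x_r$, let $\delta_i = \delta(x_{i-1},x_i)$; consecutive $\delta_i$ are always distinct. If $\delta_1,\ldots,\delta_r$ is monotone, the color is $\chi(\{\delta_1,\ldots,\delta_r\})$. Otherwise, the color is red if the first interior local extremum is a maximum, and blue if it is a minimum.

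\begin{lemma}[Erd\H{o}s and Hajnal; see {\cite[Section 4.7]{GRS90}}]\label{lem:stepup}
If $k \ge r \ge 3$ and $\chi$ is $k$-Ramsey, then $\chi^+$ is $(2k+r-4)$-Ramsey.
\end{lemma}

\subsection{Parameters}\label{sec:parameters}

We fix the absolute constants
$$
C_0 = 2^{13}, \qquad h = 5C_0, \qquad C_1 = 2C_0\, q^{h}, \qquad u = 2^{19} C_1 .
$$
The construction has one free parameter, an even integer $s \ge 2^{14}u$. Let $b$ be the largest power of $64$ with $b \le s/(256u)$, and set
$$
m = 2C_1 s, \qquad t = 4096\,m, \qquad D = 63b, \qquad w = uD .
$$
Thus $m$ will be the size of the forbidden fans, a codeword will consist of $D$ symbols from $\F^t$, and a digest will have $w$ bits. All of $b,m,t,D,w$ are $\Theta(s)$. We will use the inequalities
\begin{equation}\label{eq:params}
64 \le b \le m, \qquad b \ge \frac{s}{2^{14}u}, \qquad 2w+1 \le 128ub \le \frac{s}{2}.
\end{equation}

\section{Four Small Objects}\label{sec:small}

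Each object in this section is defined on strings of $O(s)$ bits. The first is a subspace design.

\begin{lemma}\label{lem:design}
In time $2^{O(s^2)}$ one can find subspaces $H_1,\ldots,H_b \subseteq \F^t$, each of dimension $128m$, such that every subspace $W \subseteq \F^t$ of dimension at most $m$ satisfies
$$
\sum_{i=1}^b \dim(W \cap H_i) \le \frac{16}{15} \dim W .
$$
\end{lemma}

\begin{proof}
Let $H$ be a uniformly random subspace of dimension $128m$. It contains a given $a$-dimensional subspace with probability at most $q^{-a(t-128m)}$. If $\dim W \le m$, then $W$ has at most $q^{am}$ subspaces of dimension $a$, and so
$$
\Pr[\dim(W \cap H) \ge a] \le q^{-3967ma}.
$$
Setting $\lambda = q^{3900m}$, we get $\E[\lambda^{\dim(W\cap H)}] \le \sum_{a \ge 0} q^{-67ma} \le 2$.

Given $H_1,\ldots,H_i$, define
$$
\Psi_i = \sum_{W :\ 1 \le \dim W \le m} \lambda^{\sum_{l \le i} \dim(W \cap H_l) - \frac{16}{15}\dim W}.
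$$
There are at most $q^{ta}$ subspaces of dimension $a$, and $\lambda^{16/15} = q^{4160m}$. Hence $\Psi_0 \le \sum_{a \ge 1} q^{-64ma} \le 2q^{-64m}$. By the previous paragraph, at each step some choice of $H_i$ gives $\Psi_i \le 2\Psi_{i-1}$. We find such a choice by trying all subspaces, of which there are at most $q^{t^2}$. Since $b \le m$, we end with $\Psi_b \le 2^{m+1}q^{-64m}<1$. Therefore every exponent in $\Psi_b$ is negative.
\end{proof}

The second object is a partition of $\F^t$ into subspace-evasive sets.

\begin{lemma}\label{lem:partition}
In time $2^{O(s^2)}$ one can find a function $\varphi \colon \F^t \to \F^{2m}$ with the following property. If $\varphi$ is constant on a nonempty set $Q$ with $\rk(Q) \le m$, then $|Q| \le C_0\, \rk(Q)$.
\end{lemma}

\begin{proof}
For each $a \in [m]$ and each set $Q$ with $|Q| = C_0a+1$ and $\rk(Q) \le a$, consider the event that a random $\varphi$ is constant on $Q$. It suffices to avoid all of these events.

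Such a set $Q$ lies in the affine span of $a$ points. Thus, for a given $a$, the number of events is at most
$$
q^{ta} \cdot q^{(a-1)(C_0a+1)} \le q^{ta + C_0a^2} \le q^{ta + C_0am}.
$$
Each has probability $q^{-2mC_0a}$, so the probabilities sum to at most $\sum_{a\ge1} q^{-4096ma}<1$. There are $2^{O(s^2)}$ events, and each depends on $O(s)$ values of $O(s)$ bits. Lemma~\ref{lem:condexp} completes the proof.
\end{proof}

The third object is a keyed function that produces many runs.

\begin{lemma}\label{lem:runs}
In time $2^{O(s^2)}$ one can find a function $g \colon \F^t \times \F^t \to \{0,1\}^u$ with the following property. For all distinct $\alpha_1,\ldots,\alpha_s \in \F^t$ and all distinct $\beta_1,\ldots,\beta_s \in \F^t$, there is an $i \in [s]$ such that the sequence
$$
g(\alpha_i,\beta_1),\, g(\alpha_i,\beta_2),\, \ldots,\, g(\alpha_i,\beta_s)
$$
has more than $s/2$ runs.
\end{lemma}

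\begin{proof}
Fix the two tuples and let $g$ be random. The $s^2$ values $g(\alpha_i,\beta_l)$ are independent. A sequence of length $s$ with at most $s/2$ runs has at least $s/2$ entries that equal their predecessor. For a given $i$ this has probability at most $2^s \cdot 2^{-us/2}$. So it holds for all $i$ with probability at most
$$
2^{(1-u/2)s^2} = 2^{(1-2^{18}C_1)s^2}.
$$
The number of pairs of tuples is at most $q^{2ts} = 2^{3 \cdot 2^{16}C_1s^2}$. The product of these two quantities is smaller than $1$. Each event depends on $s^2$ values of $u = O(1)$ bits, so Lemma~\ref{lem:condexp} applies.
\end{proof}

The last object is a Ramsey tournament on the digests.

\begin{lemma}\label{lem:tournament}
In time $2^{O(s^2)}$ one can find a tournament $T$ on $\{0,1\}^w$ in which every transitive sequence has length at most $2w+1$.
\end{lemma}

\begin{proof}
Let $p = 2w+2$ and orient the edges at random. There are at most $2^{wp}$ sequences of $p$ distinct vertices. Each is transitive with probability $2^{-p(p-1)/2} < 2^{-wp}$, and this event depends on $O(s^2)$ bits. Apply Lemma~\ref{lem:condexp}.
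\end{proof}

\section{A Code That Keeps Small Sets Large}\label{sec:code}

For $x \in (\F^t)^D$ and $j \in [D]$, let $\pi_j(x) = x_j \in \F^t$ be the $j$'th symbol of $x$, and let $K_j = \ker \pi_j$. Expectations over coordinates are taken uniformly over $[D]$. In this section we prove the following.

\begin{theorem}\label{thm:code}
In time $2^{O(s^2)}$ one can list a code $\cC \subseteq (\F^t)^D$ of size at least $q^{2mb}$ with the following property. For every $B \subseteq \cC$ with $|B| = m$, at least three quarters of the coordinates $j \in [D]$ satisfy $|\pi_j(B)| \ge s$.
\end{theorem}

\subsection{A linear code that preserves dimension}

\begin{proposition}\label{prop:linear}
In time $2^{O(s^2)}$ one can find a subspace $\cL \subseteq (\F^t)^D$ of dimension $128mb$ such that every subspace $V \subseteq \cL$ of dimension at most $m$ satisfies
\begin{equation}\label{eq:design}
\E_{j}\,[\dim(V \cap K_j)] \le \frac{\dim V}{8}.
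\end{equation}
\end{proposition}

\begin{proof}
Take $F$, the places and the functions $f_i$ from Theorem~\ref{thm:tower}, and take $H_1,\ldots,H_b$ from Lemma~\ref{lem:design}. Consider the vectors of functions
$$
x = f_1v_1 + \cdots + f_bv_b \in F^t, \qquad v_i \in H_i .
$$
The $f_i$ are linearly independent over $\F$, so these vectors form an $\F$-space of dimension $128mb$. Let $\cL$ be its image under the map $x \mapsto (x(P_1),\ldots,x(P_D))$. This map is injective because $2b<D$, and we identify $x$ with its image.

Let $V \subseteq \cL$ be a subspace with $1 \le \dim V \le m$. Let $U \subseteq F^t$ be the span of $V$ over the function field $F$, and let $\rho = \dim_F U$. Note that $\rho \le \dim V \le m$.

We first show that $\rho$ is close to $\dim V$. Define
$$
W = \{ y(P_\infty) : y \in U \text{ and no entry of } y \text{ has a pole at } P_\infty \} \subseteq \F^t .
$$
This is a subspace over $\F$. If the values of some vectors at $P_\infty$ are linearly independent, then a maximal minor of these vectors is a nonzero function, so the vectors are independent over $F$. Hence $\dim W \le \rho \le m$.

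Let $V_i$ consist of the elements of $V$ with $v_{i+1} = \cdots = v_b = 0$. For $x \in V_i$, the vector $x/f_i$ lies in $U$. Since the pole orders are strictly increasing, $x/f_i$ has no pole at $P_\infty$ and takes the value $v_i$ there. Thus $x \mapsto v_i$ maps $V_i$ linearly into $W \cap H_i$, with kernel $V_{i-1}$. By Lemma~\ref{lem:design},
\begin{equation}\label{eq:generic}
\dim V \le \sum_{i=1}^b \dim(W \cap H_i) \le \frac{16}{15}\,\rho .
\end{equation}

Next we show that a typical $\pi_j(V)$ has dimension close to $\rho$. Choose $\rho$ elements of $V$ that are independent over $F$, and write them as the rows of a matrix. This matrix has a $\rho \times \rho$ submatrix $Z$ with $\det Z \ne 0$. Let $c_j$ be the corank of $Z(P_j)$. After invertible row operations over $\F$, there are $c_j$ rows of $Z$ that vanish at $P_j$. So $\det Z$ vanishes at $P_j$ to order at least $c_j$. As $\det Z \in L(2b\rho P_\infty)$, we get $\sum_j c_j \le 2b\rho$. Together with~\eqref{eq:generic}, this gives
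$$
\E_j\,[\dim \pi_j(V)] \ge \rho - \frac{2b\rho}{D} = \frac{61}{63}\,\rho \ge \frac{61}{63}\cdot\frac{15}{16}\dim V \ge \frac78 \dim V ,
$$
which implies~\eqref{eq:design}.
\end{proof}

\subsection{An evasive subcode}

Let $\varphi$ be the function from Lemma~\ref{lem:partition}. Partition $\cL$ according to the value of $(\varphi(x_1),\ldots,\varphi(x_D))$, and let $\cC$ be a largest part. There are at most $q^{2mD} = q^{126mb}$ parts, so
$$
|\cC| \ge q^{2mb}.
$$
Since $|\cL| = 2^{O(s^2)}$, we can find $\cC$ by enumeration. The function $\varphi$ is constant on each $\pi_j(\cC)$, and projecting does not increase rank. Therefore
\begin{equation}\label{eq:few}
|\pi_j(B)| \le C_0\, \rk(B) \quad \text{for all } j \in [D] \text{ and all nonempty } B \subseteq \cC \text{ with } \rk(B) \le m .
\end{equation}
We now lift this bound from symbols to codewords.

\begin{proposition}\label{prop:evasive}
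Every nonempty $B \subseteq \cC$ with $|B| \le m$ satisfies $|B| \le C_1\, \rk(B)$.
\end{proposition}

\begin{proof}
Suppose not, and let $B$ be a counterexample of minimum size. Write $d = \rk(B)$ and $V = \dir(B) \subseteq \cL$. Then $|B|>C_1d$ and $\dim V<d \le m$. The plan is to find many large fibers in one coordinate, and to show that another coordinate breaks them into more pieces than~\eqref{eq:few} allows.

\paragraph{Many large fibers.}
By~\eqref{eq:design} there is a coordinate $j$ with $\dim(V \cap K_j) \le d/8$. Partition $B$ into the fibers of $\pi_j$. By~\eqref{eq:few} there are at most $C_0d$ fibers. Call a fiber \emph{large} if it has at least $q^h$ elements, and let $B'$ be the union of the large fibers. The other fibers contain at most $C_0d\,q^h = C_1d/2$ points in total, so $|B'|>C_1d/2$.

We have $\rk(B') \ge d/2$. This is clear if $B' = B$, and otherwise it follows from the minimality of $B$. By Fact~\ref{fact:rank}, the number $p = \rk(\pi_j(B'))$ satisfies
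$$
p \ge \frac d2 - \frac d8 = \frac{3d}{8}.
$$
Choose $p$ large fibers whose images under $\pi_j$ are affinely independent. By Fact~\ref{fact:rank}, each of them contains an affinely independent set of size $h$. Call these sets $R_1,\ldots,R_p$, and fix a point $z_i \in R_i$ for each $i$.

\paragraph{The fibers mostly stay apart.}
Let $l \in [D]$ be any coordinate, and write $e_l = \dim(V \cap K_l)$. We claim that
\begin{equation}\label{eq:apart}
|\pi_l(B)| \ge \sum_{i=1}^p |\pi_l(R_i)| - h\,e_l .
\end{equation}
To see this, let $S = (V \cap K_j) + (V \cap K_l)$. The points $z_1,\ldots,z_p$ are affinely independent modulo $V \cap K_j$, because their images under $\pi_j$ are affinely independent. Modulo $S$ they therefore have rank at least $p-e_l$. So, after discarding at most $e_l$ indices, the remaining $z_i$ are distinct modulo $S$.

Suppose that $x \in R_i$ and $x' \in R_{i'}$ satisfy $\pi_l(x) = \pi_l(x')$. Then $x-x' \in V \cap K_l$, while $x-z_i$ and $x'-z_{i'}$ lie in $V \cap K_j$. Hence $z_i - z_{i'} \in S$. It follows that the sets $\pi_l(R_i)$ for the remaining indices are pairwise disjoint. Each discarded set has size at most $h$, and~\eqref{eq:apart} follows.

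\paragraph{Averaging.}
By Fact~\ref{fact:rank}, $|\pi_l(R_i)| \ge h - \dim(\dir(R_i) \cap K_l)$. Applying~\eqref{eq:design} to $\dir(R_i) \subseteq V$ gives $\E_l\, |\pi_l(R_i)| \ge 7h/8$. Applying it to $V$ gives $\E_l\, [e_l] \le d/8$. Therefore, by~\eqref{eq:apart},
$$
\E_l\, |\pi_l(B)| \ge \frac{3d}{8} \cdot \frac{7h}{8} - \frac{hd}{8} = \frac{13}{64}\,hd = \frac{65}{64}\,C_0d .
$$
This contradicts~\eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
The size of $\cC$ and the running time were established above. Let $B \subseteq \cC$ have size $m$, and let $V = \dir(B)$, so that $\dim V<m$. By Proposition~\ref{prop:evasive}, $\rk(B) \ge m/C_1 = 2s$. By~\eqref{eq:design} and Markov's inequality, at least three quarters of the coordinates $j$ satisfy $\dim(V \cap K_j) \le \frac12\dim V$. For each such $j$, Fact~\ref{fact:rank} gives
$$
|\pi_j(B)| \ge \rk(\pi_j(B)) \ge \tfrac12\, \rk(B) \ge s .
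$$
\end{proof}

\section{The Coloring}\label{sec:construction}

Given $N$, let $s$ be the least even integer that is at least $2^{14}\max(u,\sqrt{\log N})$. Set the other parameters as in Section~\ref{sec:parameters}. Then $m = O(\sqrt{\log N})$ and $2^{O(s^2)} = \poly(N)$. The coloring is computed in three steps.

\subsubsection*{Step 1 -- Encode the vertices}

List the code $\cC$ of Theorem~\ref{thm:code}. By~\eqref{eq:params},
$$
\log|\cC| \ge 24mb \ge \frac{48\,C_1s^2}{2^{14}u} \ge \frac{s^2}{2^{28}} \ge \log N .
$$
We can therefore assign distinct codewords to the vertices $1,\ldots,N$, in any way. We identify each vertex $x$ with its codeword $(x_1,\ldots,x_D)$, and we keep the order of $[N]$.

\subsubsection*{Step 2 -- Compute the digests}

Find the function $g$ of Lemma~\ref{lem:runs}. For all vertices $x<y$, compute
$$
\dig(x,y) = \big(g(x_1,y_1),\ldots,g(x_D,y_D)\big) \in \{0,1\}^{w}.
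$$

\subsubsection*{Step 3 -- Compare the digests}

Find the tournament $T$ of Lemma~\ref{lem:tournament}. Color the triple $x<y<z$ red if
$$
\dig(x,y) \to \dig(x,z) \quad \text{in } T,
$$
and blue otherwise. In particular, the triple is blue when the two digests are equal.

\subsubsection*{Recap}

The smallest vertex of a triple serves as a key for hashing the other two, and the tournament compares the two results. The three steps take time $2^{O(s^2)} \cdot N^3 = \poly(N)$ in total.

\section{Analysis of the Construction}\label{sec:analysis}

We now prove Theorem~\ref{thm:main} by showing that the coloring has no monochromatic $m$-fan. Fix sets $A<B$, each of size $m$. Let $y^1<\cdots<y^m$ be the elements of $B$. For $x \in A$, consider the sequence of digests
$$
\sigma_x = \big(\dig(x,y^1),\ldots,\dig(x,y^m)\big).
$$

\subsection{Analysis of Step 1}

\begin{claim}\label{claim:coordinate}
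There is a coordinate $j \in [D]$ with $|\pi_j(A)| \ge s$ and $|\pi_j(B)| \ge s$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:code}, each of the two conditions fails for at most a quarter of the coordinates.
\end{proof}

\subsection{Analysis of Step 2}

\begin{claim}\label{claim:many}
For some $x \in A$, the sequence $\sigma_x$ has more than $s/2$ runs.
\end{claim}

\begin{proof}
Take $j$ from Claim~\ref{claim:coordinate}. Choose $s$ elements of $A$ whose $j$'th symbols $\alpha_1,\ldots,\alpha_s$ are distinct. Choose also $s$ elements of $B$, listed in increasing order, whose $j$'th symbols $\beta_1,\ldots,\beta_s$ are distinct. By Lemma~\ref{lem:runs}, there is an $x \in A$ such that
$$
g(x_j,\beta_1),\ldots,g(x_j,\beta_s)
$$
has more than $s/2$ runs. This sequence is obtained from $\sigma_x$ by passing to a subsequence and keeping the $j$'th block of each digest. So $\sigma_x$ has at least as many runs.
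\end{proof}

\subsection{Analysis of Step 3}

\begin{claim}\label{claim:few}
Let $x \in A$. If all triples $\{x,y,z\}$ with distinct $y,z \in B$ have the same color, then $\sigma_x$ has at most $2w+1$ runs.
\end{claim}

\begin{proof}
Let $a_1,\ldots,a_p$ be the values of the successive runs of $\sigma_x$, so that $a_i \ne a_{i+1}$ for all $i<p$. By Lemma~\ref{lem:tournament}, it suffices to show that this sequence or its reverse is transitive.

If the common color is red, then $a_i \to a_l$ for all $i<l$, and we are done.

If the common color is blue, then for all $i<l$ we have either $a_i = a_l$ or $a_l \to a_i$. Suppose that $a_i = a_l$ for some $i<l$. Then $l>i+1$, and $a_{i+1}$ differs from both $a_i$ and $a_l$. Hence $a_{i+1} \to a_i$ and $a_l \to a_{i+1}$. As $a_i = a_l$, this is impossible in a tournament. Therefore $a_l \to a_i$ for all $i<l$, and the reverse sequence is transitive.
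\end{proof}

By~\eqref{eq:params} we have $2w+1 \le s/2$. So for the vertex $x$ given by Claim~\ref{claim:many}, Claim~\ref{claim:few} shows that both colors appear among the triples $\{x,y,z\}$ with $y,z \in B$. Thus $(A,B)$ is not a monochromatic fan. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:triples}.

\subsection{Higher uniformities and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
We use induction on $r$. Let $M = \lceil \log N \rceil$ and regard $[N]$ as a subset of $\{0,1\}^M$. In time $\poly(M) = \polylog(N)$ we can write down a coloring $\chi$ of the $(r-1)$-element subsets of $[M]$ that is $k$-Ramsey, where
$$
k = O\Big(\sqrt{\log^{(r-3)} M}\,\Big) = O\Big(\sqrt{\log^{(r-2)} N}\,\Big).
$$
For $r=4$ this is Theorem~\ref{thm:triples}, and for $r>4$ it follows from the induction hypothesis. Given $\chi$, any value of $\chi^+$ can be computed in time $\poly(M)$. By Lemma~\ref{lem:stepup}, $\chi^+$ is $O(k)$-Ramsey.
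\end{proof}

Finally, a standard pigeonhole argument shows that $\sqrt{\log N}$ is the right order of magnitude in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:optimal}
If $N \ge 4^k + 2k \cdot 4^{k^2}$, then every two-coloring of the triples of $[N]$ has a monochromatic $k$-fan.
\end{proposition}

\begin{proof}
Let $Z$ consist of the largest $4^k$ vertices. Each vertex $x \notin Z$ colors the pairs $\{y,z\} \subseteq Z$ by the color of $\{x,y,z\}$. By Ramsey's theorem for graphs, this coloring has a monochromatic set $B_x \subseteq Z$ of size $k$. There are at most $2 \cdot 4^{k^2}$ possibilities for $B_x$ together with its color. Hence some $k$ vertices outside $Z$ share both, and they form the set $A$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{Graphs.}
Write $n = \log N$. In time $\poly(N)$, search gives optimal objects on about $\sqrt n$ bits. Our construction uses one vertex to shorten the other two from $n$ bits to $O(\sqrt n)$ bits, and then applies such an object to them. An edge of a graph has no spare vertex to serve as the key. Constructing $O(\log N)$-Ramsey graphs in time $\poly(N)$ remains open, and so does the weaker goal of $(\log N)^{1+o(1)}$.

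\paragraph{Strongly explicit colorings of triples.}
Once the codewords and the tables of $g$ and $T$ are available, the color of a triple is computed in time $\polylog(N)$. Finding them, however, takes time $\poly(N)$. Is there a strongly explicit $O(\sqrt{\log N})$-Ramsey coloring of triples?

\paragraph{Three independent sources.}
Claim~\ref{claim:few} uses the fact that $y$ and $z$ come from the same set. Can one construct, in time $\poly(N)$, a coloring with no monochromatic product $A \times B \times C$ of sets of size $O(\sqrt{\log N})$? Can one further ensure that the two colors are nearly balanced on every such product?

\paragraph{The constant.}
A random coloring of triples is $(\sqrt 6+o(1))\sqrt{\log N}$-Ramsey. Our constant is far larger, mostly because of the exponential loss in Proposition~\ref{prop:evasive}. It would be interesting to approach the probabilistic constant.

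\end{document}
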